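\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{thm-restate}

\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\defi}{\mathrm{def}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Fill}{\textsc{Fill}}
\newcommand{\Cluster}{\textsc{Cluster}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the EPTAS for $k$-means Clustering\\ of Affine Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\Delta$-point is a vector of $\mathbb{R}^d$ with at most $\Delta$ missing entries,
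that is, an axis-parallel affine subspace of dimension at most $\Delta$. Eiben, Fomin,
Golovach, Lochet, Panolan, and Simonov showed that $k$-means clustering of $n$ such
points can be $(1+\epsilon)$-approximated in time $f(k,\epsilon,\Delta)\cdot n^2d$, and
Cho and Oh made the dependence on $n$ linear. We give a short, self-contained proof of the
linear-time result. It rests on a counting argument about one sorted list, the
pigeonhole principle, and the formula for the variance of a sample mean.
\end{abstract}

\section{Introduction}

In $k$-means clustering one chooses $k$ centers in $\mathbb{R}^d$ so as to minimize the
total squared distance from the data points to their nearest centers. Real data often
come with gaps. Gao, Langberg, and Schulman~\cite{GaoLS08} model a record with at most
$\Delta$ gaps by the affine subspace of all ways to fill them, which is called a
\emph{$\Delta$-point}. Its distance to a center is then measured on the entries that
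are present. These distances violate the triangle inequality, on which many clustering
algorithms depend.

Eiben, Fomin, Golovach, Lochet, Panolan, and Simonov~\cite{EibenFGLPS21} proved that the
problem nevertheless has a randomized $(1+\epsilon)$-approximation algorithm with running
time $2^{\Oh(\frac{\Delta^7k^3}{\epsilon}\log\frac{k\Delta}{\epsilon})}n^2d$. The purpose
of this paper is to give a simple proof of their theorem. The proof yields the following
stronger bound.

\begin{restatable}{theorem}{mainTheorem}\label{th:main}
Let $k,\Delta\ge1$ and $0<\epsilon\le 1/2$. There is a randomized algorithm that, given $n$
$\Delta$-points in $\mathbb{R}^d$, runs in time
$2^{\Oh(\frac{\Delta^3k^2}{\epsilon}\log\frac{k\Delta}{\epsilon})}\,nd$ and returns a
$(1+\epsilon)$-approximate $k$-means clustering with probability at least $1/2$.
\end{restatable}

The restrictions on $\Delta$ and $\epsilon$ lose nothing, since a $0$-point is also a
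$1$-point and $\epsilon$ can always be decreased. As usual, an arithmetic operation or a
uniform random choice takes unit time.

\subsection{Related Work}

For complete data, Kumar, Sabharwal, and Sen~\cite{KumarSS10} obtained a linear-time
approximation scheme by alternating two operations: estimating a center from a uniform
sample, as in Inaba, Katoh, and Imai~\cite{InabaKI94}, and pruning the points closest to
the centers found so far. Ackermann, Bl\"omer, and Sohler~\cite{AckermannBS10} analyzed
this scheme without the triangle inequality, by charging wrongly pruned points to points
that lie farther away. For incomplete data, Lee and Schulman~\cite{LeeS13} gave an
approximation scheme for $k$-center, and Marom and Feldman~\cite{MaromF19} gave one for
$k$-means of lines.

We know of two proofs of the theorem of Eiben et al. The original
one~\cite{EibenFGLPS21} prunes balls around partially known centers. To show that this is
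safe, it compares pairs of centers outside $\Delta$ exceptional coordinates, and it
repeatedly modifies a near-optimal clustering while maintaining ``useless'' sets of
coordinates. The second proof, by Cho and Oh~\cite{ChoO21}, is simpler and is the closest
to ours. It gives running time
$2^{\Oh(\frac{\Delta^4k}{\epsilon}(\log\frac{\Delta}{\epsilon}+k))}nd$, which is
incomparable with that of Theorem~\ref{th:main}. Cho and Oh split the points into up to $2^k$ classes,
according to which centers are known on all their coordinates, and prune within a largest
class. They extend the charging of~\cite{AckermannBS10} to the whole sequence of pruning
and sampling phases of an idealized algorithm with a counting oracle, and then remove the
oracle. For the first estimate of each center they rely on the sampling analysis
of~\cite{EibenFGLPS21}. Braverman, Jiang, Krauthgamer, and Wu~\cite{BravermanJKW21}
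constructed coresets for $\Delta$-points; their approximation scheme runs the algorithm
of~\cite{EibenFGLPS21} on the coreset.

We keep the sample-and-prune outline of these works. From~\cite{EibenFGLPS21} we take
partial centers, the idea of tracking the cost of their best completion, and the bound of
$k(\Delta+1)$ on the number of sampling steps. The principle of charging to farther points
comes from~\cite{AckermannBS10,ChoO21}. Giving up the cheap points of a cluster and fitting
a center only to the rest also appears in Jaiswal, Kumar, and Yadav~\cite{JaiswalKY15}.

\subsection{Overview of the Algorithm}

The algorithm maintains $k$ centers, some of whose coordinates are still unknown. A center
\emph{covers} a point if it is known on every coordinate that the point has. The distance
between them is then final. The \emph{price} of a point is its least squared distance to a
center that covers it, and is infinite if there is no such center. For each of the sizes
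$n,n/2,n/4,\dots$, the algorithm keeps that many of the most expensive points and pays the
price of the others. It samples from the kept points, uses the sample to fill in some
coordinates of one center, and recurses.

Two observations make the analysis short. First, prices put all the points in a single
list, and one cut of this list does all the pruning needed before a sampling step
(Lemma~\ref{lem:prune}). Before the cut, a constant fraction of the points are not covered
by their own center, so sampling finds them. After the cut, such points are so sparse that
we can afford their prices. This replaces the comparison of centers
in~\cite{EibenFGLPS21}, as well as the classes, the oracle, and the accounting across
phases in~\cite{ChoO21}.

Second, there is no need to find out which coordinates are frequent in a cluster. We fill
in exactly those that occur often \emph{in the sample}. Progress then follows from the
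pigeonhole principle, and accuracy from a variance computation (Lemma~\ref{lem:sample}).
The same rule serves for the first estimate of a center and for all later ones, and no
tail bound is required.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Repeated input points are treated as distinct elements.

\subsection{Points with Missing Coordinates}

Let $\mathbb{H}^d=(\mathbb{R}\cup\{?\})^d$, where $?$ marks a missing entry. For
$x\in\mathbb{H}^d$ let $\dom(x)=\{j\in[d]: x_j\ne{?}\}$. We say that $x$ \emph{specifies}
the coordinates in $\dom(x)$ and \emph{misses} the others. A $\Delta$-point misses at most
$\Delta$ coordinates. For $x,y\in\mathbb{H}^d$ and a finite set $Q\subseteq\mathbb{H}^d$, put
\[
\dist(x,y)^2=\sum_{j\in\dom(x)\cap\dom(y)}(x_j-y_j)^2,
\qquad
f(Q,y)=\sum_{x\in Q}\dist(x,y)^2 .
\]

\begin{definition}[\textbf{Covering and completion}]
A point $u\in\mathbb{H}^d$ \emph{covers} $x$ if $\dom(x)\subseteq\dom(u)$. A
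\emph{completion} of $u$ is a point $c\in\mathbb{R}^d$ that agrees with $u$ on $\dom(u)$.
\end{definition}

If $u$ covers $x$, then $\dist(x,c)=\dist(x,u)$ for every completion $c$ of $u$.

\subsection{$k$-means for $\Delta$-points}

Fix the input $P$, a set of $n$ $\Delta$-points. For $R\subseteq P$ and centers
$C=(c_1,\dots,c_k)$ in $\mathbb{R}^d$, let
\[
\cost(R,C)=\sum_{x\in R}\min_{i\in[k]}\dist(x,c_i)^2 .
\]
The task is to minimize $\cost(P,C)$. The clusters are obtained from $C$ by sending each
point to a nearest center.

\paragraph{Partial solutions.}
A \emph{partial solution} is a tuple $U=(u_1,\dots,u_k)$ of points of $\mathbb{H}^d$, and a
completion of $U$ is obtained by completing every $u_i$. Let $\OPT(R,U)$ be the minimum of
$\cost(R,C)$ over all completions $C$ of $U$. (It is attained: for each of the finitely many
assignments of points to centers, coordinate-wise means give a best completion.) We measure
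how far $U$ is from being complete by its \emph{deficiency}
\[
\defi(U)=\sum_{i\in[k]}\defi(u_i),\qquad\text{where}\quad
\defi(u)=\min\{d-|\dom(u)|,\ \Delta+1\}.
\]
Thus $\defi(U)\le k(\Delta+1)$, with $\defi(U)=0$ only if $U$ has no missing entry. The
\emph{price} of a point $x$ is
\[
w_U(x)=\min\{\dist(x,u_i)^2 : i\in[k],\ u_i\text{ covers }x\},
\]
where $\min\emptyset=\infty$. For $X\subseteq P$ we write $w_U(X)=\sum_{x\in X}w_U(x)$.
Since completing a center does not change its distance to the points it covers, we have the
following.

\begin{observation}\label{obs:price}
Every completion $C$ of $U$ satisfies $\cost(X,C)\le w_U(X)$ for all $X\subseteq P$.
\end{observation}

Given $U$ and $R\subseteq P$, we list $R$ by nonincreasing price, breaking ties by the
input order. A \emph{prefix} of $R$ is an initial segment of this list, possibly empty.

\section{Finding a Proper Set to Sample From}\label{sec:prune}

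The whole analysis of pruning is contained in the next lemma. The algorithm never computes
the sets $T$ and $A$ in it; it only guesses $|T|$ within a factor of two.

\begin{lemma}\label{lem:prune}
Let $C$ be a completion of a partial solution $U$, let $R\subseteq P$, and let $q\ge1$ be an
integer. For each $x\in R$ fix a center $c_{i(x)}$ of $C$ nearest to $x$. There are a prefix
$T$ of $R$ and a set $A\subseteq T$ such that
\begin{enumerate}
\item[(a)] $|T|\le 2q|A|$;
\item[(b)] no point $x\in A$ is covered by $u_{i(x)}$; and
\item[(c)] $w_U(R\setminus A)\le(1+1/q)\,\cost(R\setminus A,C)$.
\end{enumerate}
\end{lemma}

The idea is to cut the list at the last place where the points not covered by their own
center are dense, as in Riesz's rising sun lemma. Each such point beyond the cut can then
be charged to $q$ earlier points that are charged by no other point.

\begin{proof}
Call $x\in R$ \emph{good} if $u_{i(x)}$ covers $x$, and \emph{bad} otherwise. Let $G$ be the
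set of good points. A good point has $w_U(x)\le\dist(x,u_{i(x)})^2=\dist(x,c_{i(x)})^2$, so
$w_U(G)\le\cost(G,C)$.

Let $T$ be the longest prefix that contains at most $q$ times as many good points as bad
points; the empty prefix qualifies. Let $A$ be the set of bad points in $T$. Then (b) holds,
and $|T|\le(q+1)|A|$ gives (a).

Number the good points $g_1,g_2,\dots$ and the bad points $b_1,b_2,\dots$ in the order of
the list. Suppose that $b_\ell\notin T$. The prefix ending at $b_\ell$ is longer than $T$ and
has exactly $\ell$ bad points, so it has more than $q\ell$ good points. In particular, the
$q$ points $g_{q(\ell-1)+1},\dots,g_{q\ell}$ exist and precede $b_\ell$. Hence $w_U(b_\ell)$
is at most $1/q$ times their total price. These blocks of $q$ points are disjoint for
different $\ell$, so the bad points outside $T$ have total price at most $w_U(G)/q$. The set
$R\setminus A$ consists of these points and $G$. Therefore
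\[
w_U(R\setminus A)\le(1+1/q)\,w_U(G)\le(1+1/q)\,\cost(G,C)
\le(1+1/q)\,\cost(R\setminus A,C).\qedhere
\]
\end{proof}

\section{The Algorithm}\label{sec:algo}

From now on let
\[
m=k(\Delta+1),\qquad q=\lceil 2m/\epsilon\rceil,\qquad s=2q(\Delta+1),\qquad
p=\frac{1}{2k\,(4qk)^{s}} .
\]
We start with two standard facts about means, used for clustering in~\cite{InabaKI94}.

\begin{lemma}\label{lem:variance}
Let $a_1,\dots,a_r$ be reals with mean $\mu$, and let $V=\sum_{i}(a_i-\mu)^2$. Then
$\sum_i(a_i-z)^2=V+r(z-\mu)^2$ for every real $z$. If $z$ is the average of $N$ independent
uniform draws from $a_1,\dots,a_r$, then $\mathbb{E}[r(z-\mu)^2]=V/N$.
\end{lemma}

\begin{proof}
For the first statement, expand the squares and use $\sum_i(a_i-\mu)=0$. For the second, one
draw has mean $\mu$ and variance $V/r$, so $z$ has mean $\mu$ and variance $V/(rN)$.
\end{proof}

For $u\in\mathbb{H}^d$ and a sequence $S$ of $s$ points, define $\Fill(u,S)$ as follows.
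Whenever a coordinate is missed by $u$ and specified by at least $2q$ terms of $S$, set it to
the average of the values of all the terms that specify it. Leave the other coordinates of
$u$ unchanged.

\begin{lemma}\label{lem:sample}
Let $c$ be a completion of $u$, and let $Q$ be a nonempty set of $\Delta$-points, none of
which is covered by $u$. Let $S$ consist of $s$ independent uniform draws from $Q$, and let
$u'=\Fill(u,S)$. Then $\defi(u')<\defi(u)$, and with probability at least $1/2$ some
completion $c'$ of $u'$ satisfies $f(Q,c')\le(1+1/q)f(Q,c)$.
\end{lemma}

\begin{proof}
Clearly $\defi(u')\le\defi(u)$. Suppose that equality holds, and take a set $J$ of $\defi(u)$
coordinates missed by $u'$. Either $|J|=\Delta+1$, or $J$ is the set of all coordinates missed
by $u$. In both cases every point of $Q$ specifies a coordinate in $J$. So some coordinate in
$J$ is specified by at least $s/(\Delta+1)=2q$ terms of $S$. This coordinate has been filled,
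a contradiction.

Now let $M$ be the set of coordinates missed by $u$ and specified by some point of $Q$. Only
these can be filled. For $j\in M$, let $Q_j$ be the set of points of $Q$ that specify $j$, let
$\mu_j$ be the mean of their $j$-th entries, and let $V_j=\sum_{x\in Q_j}(x_j-\mu_j)^2$.
Define a completion $c'$ of $u'$ by
\[
c'_j=\begin{cases}
u'_j&\text{if $j\in M$ is filled,}\\
\mu_j&\text{if $j\in M$ is not filled,}\\
c_j&\text{if $j\notin M$.}
\end{cases}
\]
Put $Z_j=|Q_j|(c'_j-\mu_j)^2$ for $j\in M$. By Lemma~\ref{lem:variance}, coordinate $j\in M$
contributes exactly $V_j+Z_j$ to $f(Q,c')$ and at least $V_j$ to $f(Q,c)$. Hence
\[
f(Q,c')\le f(Q,c)+\sum_{j\in M}Z_j
\qquad\text{and}\qquad
\sum_{j\in M}V_j\le f(Q,c).
\]
Fix $j\in M$ and condition on which positions of $S$ hold a point of $Q_j$; say there are $N$
of them. If $N<2q$, then $Z_j=0$. Otherwise these $N$ draws are independent and uniform in
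$Q_j$, and by Lemma~\ref{lem:variance} the conditional expectation of $Z_j$ is
$V_j/N\le V_j/(2q)$. Thus $\mathbb{E}\big[\sum_{j\in M}Z_j\big]\le f(Q,c)/(2q)$. By Markov's
inequality, $\sum_{j\in M}Z_j\le f(Q,c)/q$ with probability at least $1/2$.
\end{proof}

We can now state the algorithm. It takes a nonempty set $R\subseteq P$, a partial solution
$U$, and an integer $\ell\ge0$. It returns a completion $C$ of $U$ together with a value
$v\in[0,\infty]$.

\begin{quote}
$\Cluster(R,U,\ell)$
\begin{enumerate}
\item Form the candidate $(C,w_U(R))$, where $C$ is $U$ with every $?$ replaced by $0$.
\item If $\ell\ge1$, do the following for $h=0,1,\dots,\lfloor\log_2|R|\rfloor$.
  \begin{enumerate}
  \item Let $R_h$ be the prefix of $R$ of size $\lfloor|R|/2^h\rfloor$.
  \item Pick $i\in[k]$ uniformly at random, and a sequence $S$ of $s$ independent uniform
        draws from $R_h$. Let $U_h$ be $U$ with $u_i$ replaced by $\Fill(u_i,S)$.
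  \item Compute $(C,v)=\Cluster(R_h,U_h,\ell-1)$, and form the candidate\\
        $(C,\ v+w_U(R\setminus R_h))$.
  \end{enumerate}
\item Return a candidate of smallest value.
\end{enumerate}
\end{quote}

A completion of $U_h$ is also a completion of $U$. So, by Observation~\ref{obs:price} and
induction on $\ell$, the returned pair always satisfies $\cost(R,C)\le v$. The next lemma
analyzes one level of the recursion.

\begin{lemma}\label{lem:step}
Consider a call $\Cluster(R,U,\ell)$ with $\ell\ge1$. Either $w_U(R)\le(1+1/q)\OPT(R,U)$, or
there is an index $h$ such that, with probability at least $p$,
\[
\defi(U_h)<\defi(U)\qquad\text{and}\qquad
\OPT(R_h,U_h)+w_U(R\setminus R_h)\le(1+1/q)\OPT(R,U).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:prune} to a completion $C$ of $U$ with $\cost(R,C)=\OPT(R,U)$, and let
$T$ and $A$ be the resulting sets. If $A=\emptyset$, then property (c) is the first
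alternative. So assume that $A\neq\emptyset$.

Let $h$ be the largest index with $T\subseteq R_h$. Then $\lfloor|R_h|/2\rfloor<|T|$, and so
$|R_h|\le2|T|\le4q|A|$ by property (a). Choose $i\in[k]$ such that $Q=\{x\in A:i(x)=i\}$ has
at least $|A|/k$ elements. Then $Q\subseteq R_h$ and $|Q|\ge|R_h|/(4qk)$. With probability at
least $\frac1k(4qk)^{-s}$, iteration $h$ picks this $i$ and all its draws fall in $Q$.
Conditioned on this event, the draws are independent and uniform in $Q$. By property (b),
Lemma~\ref{lem:sample} applies to $c_i$, $u_i$, and $Q$.

Altogether, with probability at least $p$ we have $\defi(U_h)<\defi(U)$, and $\Fill(u_i,S)$ has
a completion $c'_i$ with $f(Q,c'_i)\le(1+1/q)f(Q,c_i)$. Let $C'$ be $C$ with $c_i$ replaced by
$c'_i$. It is a completion of both $U_h$ and $U$. Sending each $x\in A$ to the center with
index $i(x)$ shows that $\cost(A,C')\le(1+1/q)\cost(A,C)$. Applying
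Observation~\ref{obs:price} to $R_h\setminus A$, and then property (c), we get
\begin{align*}
\OPT(R_h,U_h)+w_U(R\setminus R_h)
&\le\cost(A,C')+\cost(R_h\setminus A,C')+w_U(R\setminus R_h)\\
&\le\cost(A,C')+w_U(R\setminus A)\\
&\le(1+1/q)\big(\cost(A,C)+\cost(R\setminus A,C)\big)\\
&=(1+1/q)\OPT(R,U).\qedhere
\end{align*}
\end{proof}

It remains to iterate Lemma~\ref{lem:step} and to bound the running time.

\mainTheorem*

\begin{proof}
We show by induction on $\ell$ that if $\defi(U)\le\ell$, then with probability at least
$p^\ell$ the call $\Cluster(R,U,\ell)$ returns a value at most $(1+1/q)^\ell\,\OPT(R,U)$. If
$\ell=0$, then $U$ has no missing entry and $w_U(R)=\OPT(R,U)$. Let $\ell\ge1$. In the first
alternative of Lemma~\ref{lem:step}, the candidate of Step~1 suffices. In the second, condition
on any $U_h$ with the two stated properties. Then $\defi(U_h)\le\ell-1$, so with probability at
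least $p^{\ell-1}$ the candidate of iteration $h$ has value at most
\[
(1+1/q)^{\ell-1}\OPT(R_h,U_h)+w_U(R\setminus R_h)\le(1+1/q)^{\ell}\,\OPT(R,U).
\]
This completes the induction.

Let $U^0$ be the partial solution with all entries missing. Then $\defi(U^0)\le m$, and
$\OPT(P,U^0)$ is the optimum of the instance. We run $\Cluster(P,U^0,m)$ independently
$\lceil p^{-m}\rceil$ times and keep the output of smallest value. Since
$(1+1/q)^m\le e^{\epsilon/2}\le1+\epsilon$, the centers found are $(1+\epsilon)$-approximate
with probability at least $1-1/e>1/2$.

Consider the work of one call, excluding its recursive calls. The prices take $\Oh(kd|R|)$
time. No sorting is needed, because $R_{h+1}$ can be extracted from $R_h$ by linear-time
selection~\cite{BlumFPRT73}. As $\sum_h|R_h|\le2|R|$, all the sets $R_h$ and the sums
$w_U(R\setminus R_h)$ are found in time $\Oh(|R|)$. The rest of each of the at most $|R|$
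iterations takes $\Oh((s+k)d)$ time. So the call takes $\Oh((s+k)d|R|)$ time. The bound
$\sum_h|R_h|\le2|R|$ also shows that the sets at depth $j$ of the recursion have total size at
most $2^jn$. Hence one run takes $\Oh(2^m(s+k)nd)$ time, and all runs together take
\[
\Oh\big(p^{-m}2^m(s+k)nd\big)=2^{\Oh(ms\log(4qk))}nd
=2^{\Oh(\frac{\Delta^3k^2}{\epsilon}\log\frac{k\Delta}{\epsilon})}nd,
\]
because $m=\Oh(k\Delta)$, $q=\Oh(k\Delta/\epsilon)$, and $s=\Oh(k\Delta^2/\epsilon)$.
\end{proof}

\section{Concluding Remarks}

The two ingredients of the proof use separate features of the problem. Lemma~\ref{lem:prune}
needs only that the cost of serving a point is nonnegative and depends on the center through
the coordinates that the point specifies. The parameter $\Delta$ and the squared Euclidean
distance matter only in Lemma~\ref{lem:sample}.

Eiben et al.~\cite{EibenFGLPS21} ask about $k$-median clustering of $\Delta$-points.
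Lemma~\ref{lem:prune} holds for that objective with the same proof, so one would only need a
substitute for Lemma~\ref{lem:sample}. Our proof of that lemma does not carry over, since it
treats the coordinates one at a time. They also ask about affine subspaces that are not
axis-parallel, a case we do not address.

\begin{thebibliography}{99}

\bibitem{AckermannBS10}
M.~R. Ackermann, J.~Bl\"omer, and C.~Sohler.
Clustering for metric and nonmetric distance measures.
\emph{ACM Trans. Algorithms}, 6(4):59:1--59:26, 2010.

\bibitem{BlumFPRT73}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan.
Time bounds for selection.
\emph{J. Comput. Syst. Sci.}, 7(4):448--461, 1973.

\bibitem{BravermanJKW21}
V.~Braverman, S.~H.-C. Jiang, R.~Krauthgamer, and X.~Wu.
Coresets for clustering with missing values.
In \emph{NeurIPS}, 2021. arXiv:2106.16112.

\bibitem{ChoO21}
K.~Cho and E.~Oh.
Linear-time approximation scheme for $k$-means clustering of axis-parallel affine subspaces.
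In \emph{ISAAC}, LIPIcs 212, 46:1--46:13, 2021. arXiv:2106.14176.

\bibitem{EibenFGLPS21}
E.~Eiben, F.~V. Fomin, P.~A. Golovach, W.~Lochet, F.~Panolan, and K.~Simonov.
EPTAS for $k$-means clustering of affine subspaces.
In \emph{SODA}, 2021. arXiv:2010.09580.

\bibitem{GaoLS08}
J.~Gao, M.~Langberg, and L.~J. Schulman.
Analysis of incomplete data and an intrinsic-dimension Helly theorem.
\emph{Discrete Comput. Geom.}, 40(4):537--560, 2008.

\bibitem{InabaKI94}
M.~Inaba, N.~Katoh, and H.~Imai.
Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering.
In \emph{SoCG}, pages 332--339, 1994.

\bibitem{JaiswalKY15}
R.~Jaiswal, M.~Kumar, and P.~Yadav.
Improved analysis of $D^2$-sampling based PTAS for $k$-means and other clustering problems.
\emph{Inf. Process. Lett.}, 115(2):100--103, 2015. arXiv:1401.3685.

\bibitem{KumarSS10}
A.~Kumar, Y.~Sabharwal, and S.~Sen.
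Linear-time approximation schemes for clustering problems in any dimensions.
\emph{J. ACM}, 57(2):5:1--5:32, 2010.

\bibitem{LeeS13}
E.~Lee and L.~J. Schulman.
Clustering affine subspaces: hardness and algorithms.
In \emph{SODA}, 2013.

\bibitem{MaromF19}
Y.~Marom and D.~Feldman.
$k$-means clustering of lines for big data.
In \emph{NeurIPS}, 2019. arXiv:1903.06904.

\end{thebibliography}

\end{document}
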